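# Minimum dual divergence estimation and tests through the likelihood equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Broniatowski and Keziou on the existence and efficiency of minimum dual $\phi$-divergence estimates. The dual criterion vanishes on the diagonal, and its gradients there are multiples of the likelihood score. In large samples its local saddle point is therefore exactly the maximum likelihood estimate, and no expansion of the min-max problem is needed. The same tools give the limit laws of the test statistics for simple and composite hypotheses. For the global estimate, the original proof uses the first-order equations tacitly. We show that they hold under the usual consistency conditions, and that the statement can fail without them.

**Key words:** Parametric estimation; Parametric test; Maximum likelihood; Saddle point; Duality; $\phi$-divergence.

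## 1. Introduction and notation

Consider an identifiable family $\{P_\theta;\ \theta\in\Theta\}$, $\Theta\subset\mathbb R^d$, of probability measures on a measurable space $(\mathcal X,\mathcal B)$. They have a common support and densities $p_\theta$ with respect to a $\sigma$-finite measure $\lambda$. Let $\phi\ge0$ be strictly convex, finite near $1$, with $\phi(1)=0$. The $\phi$-divergence of Csiszár (1963) between two members of the family is

$$D_\phi(\theta,\alpha):=\int\phi(p_\theta/p_\alpha)\,dP_\alpha .$$

The observations $X_1,\dots,X_n$ are i.i.d. with law $P:=P_{\theta_T}$, where $\theta_T$ is interior to $\Theta$, and $P_n$ is their empirical measure. Throughout, $\phi$ is $C^4$ on the interior of its domain, which contains the likelihood ratios, and $\theta\mapsto p_\theta(x)$ is $C^3$. We write $Qu$ for $\int u\,dQ$ and use dots for derivatives in the parameter. Set

$$c:=\phi''(1),\qquad \ell_\theta:=\log p_\theta,\qquad I:=P\,\dot\ell_{\theta_T}\dot\ell_{\theta_T}^{\,T}.$$

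### 1.1. Examples of $\phi$-divergences

The choices $x\log x-x+1$, $-\log x+x-1$, $\frac12(x-1)^2$ and $2(\sqrt x-1)^2$ give the Kullback–Leibler, modified Kullback–Leibler, $\chi^2$ and Hellinger divergences. In each case $c=1$.

### 1.2. Earlier work and motivations

Liese and Vajda (2006) and Broniatowski and Keziou (2009) estimate $\theta_T$ by minimizing an empirical version of a dual formula for $D_\phi(\theta,\theta_T)$. The result is the minimum dual $\phi$-divergence estimate (MD$\phi$DE), which solves a min-max problem. We refer to the second paper as [BK], with the section numbers of its arXiv version.

The main result of [BK] (sections 3.3 and 3.3.1) is that a consistent local solution exists and that the MD$\phi$DE is asymptotically efficient. The proof, modelled on Qin and Lawless (1994), has three stages. An expansion on a shrinking sphere locates the inner maximizer, uniformly in the outer variable. An expansion of the profiled criterion on a second sphere locates the outer minimizer. A system of $2d$ equations is then linearized.

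Later work brought these estimates closer to the maximum likelihood estimate (MLE). Toma and Broniatowski (2011) showed that they have the influence function of the MLE, and Al Mohamad (2015) found very similar behavior in simulations. The closest work to ours is Broniatowski (2014), which identifies the MD$\phi$DE with the MLE in full exponential families. It uses the vanishing of the criterion on the diagonal and computes derivatives at the MLE. We take that idea from there.

For a different min-max criterion, Baraud, Birgé and Sart (2017, section 5) show that $\rho$-estimation recovers the MLE in regular models for large $n$. Baraud and Birgé (2018), using a proposition of Su, obtain this exactly in convex models. Shen, Chen and Zhang (2022) prove an asymptotic equivalence with the MLE for adversarial $f$-divergence estimates.

Our observation is that the local identity between the MD$\phi$DE and the MLE needs no exponential structure. It holds in large samples under the assumptions of [BK], and it replaces all three stages above. The only expansion left is the classical one for the log-likelihood, which we include.

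Section 2 states two elementary lemmas. Section 3 gives the main theorem, followed by the other limit laws of [BK, section 3]. Section 4 shows that the statement on the global estimate needs a condition which [BK] leave tacit. The proofs are collected in the Appendix and use no result of [BK]. "Eventually" means almost surely for all large $n$, and "w.p.a.1" means with probability approaching one.

## 2. Fenchel duality and the likelihood score

For $\theta,\alpha\in\Theta$ put

$$r:=p_\theta/p_\alpha,\qquad f:=\phi'(r),\qquad g:=r\phi'(r)-\phi(r),\qquad h(\theta,\alpha):=P_\theta f-g .$$

As in [BK], we suppose $P_\theta|f|<\infty$ for the pairs considered. The dual formula is

$$D_\phi(\theta,\theta_T)=Ph(\theta,\theta_T)=\sup_{\alpha\in\Theta}Ph(\theta,\alpha).\tag{2.1}$$

We use only the first equality, which follows by substitution. With $H_n:=P_nh$, define

$$\widehat D_\phi(\theta,\theta_T):=\sup_{\alpha\in\Theta}H_n(\theta,\alpha).$$

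A maximizer $\widehat\alpha_\phi(\theta)$ is a dual $\phi$-divergence estimate (D$\phi$DE). A minimizer $\widehat\theta_\phi$ of $\widehat D_\phi(\cdot,\theta_T)$ over $\Theta$ is an MD$\phi$DE.

The assumptions below keep their labels from [BK]. The first two concern a given $\theta$.

- **(A.1)** For $\alpha$ near $\theta_T$, the $\alpha$-derivatives of $fp_\theta$ of orders one and two have a $\lambda$-integrable envelope, and those of $h$ of order three have a $P$-integrable envelope.
- **(A.2)** At $(\theta,\theta_T)$, the integrals $P\|\partial_\alpha h\|^2$ and $P\|\partial_\alpha^2h\|$ are finite, and $S:=-P\partial^2_\alpha h$ is invertible.
- **(A.5)** The envelopes in (A.1) exist for the derivatives in both variables, for $(\theta,\alpha)$ near $(\theta_T,\theta_T)$.
- **(A.6)** At $(\theta_T,\theta_T)$, the first derivatives of $h$ are in $L^2(P)$ and the second derivatives are in $L^1(P)$. The matrix $I$ is invertible and $c>0$.

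The condition $c>0$ is implicit in [BK], where the proofs divide by $c$.

Call a function $m(t,x)$ *regular at $t_0$ with matrix $A$* if:

- it is $C^2$ in $t$ near $t_0$, and there $\|\ddot m(t)-\ddot m(t_0)\|\le L\|t-t_0\|$ for some $L$ with $PL<\infty$;
- $P\|\dot m(t_0)\|^2<\infty$ and $P\dot m(t_0)=0$;
- $A=P\ddot m(t_0)$ exists and is invertible.

By the mean value theorem, the Lipschitz bound holds whenever the third derivatives have a $P$-integrable envelope. The first lemma is the classical argument of Cramér (1946); see also van der Vaart (1998, section 5.6).

**Lemma 2.1.** *Let $m$ be regular at $t_0$ with matrix $A$, and put $U_n:=P_n\dot m(t_0)$.*

*(a) For each $\epsilon>0$ there is a ball around $t_0$ on which, eventually, $\sup_t\|P_n\ddot m(t)-A\|\le\epsilon$.*

*(b) Let $A$ be negative definite. On any small enough closed ball around $t_0$, the function $P_nm$ eventually has a unique maximizer $t_n$, and $P_n\dot m(t_n)=0$. Moreover $t_n-t_0=o(n^{-1/3})$ a.s.*

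*(c) If $t_n\to t_0$ in probability and $P_n\dot m(t_n)=0$ w.p.a.1, then*

$$t_n-t_0=-A^{-1}U_n+o_p(n^{-1/2}),\qquad P_nm(t_n)=P_nm(t_0)-\tfrac12U_n^TA^{-1}U_n+o_p(n^{-1}).$$

The second lemma links $h$ to the likelihood. Its part (a) is known; see [BK] and Toma and Broniatowski (2011).

**Lemma 2.2.** *Put $\psi:=r^2\phi''(r)\,\dot\ell_\alpha$.*

*(a) If (A.1) holds and $P\|\partial_\alpha^2h(\theta,\theta_T)\|<\infty$, then*

$$\partial_\alpha h=\psi-P_\alpha\psi\ \text{ for $\alpha$ near }\theta_T,\qquad P\partial_\alpha^2h=-P\big[r^2\phi''(r)\,\dot\ell_\alpha\dot\ell_\alpha^{\,T}\big]\ \text{ at }\alpha=\theta_T.\tag{2.2}$$

*(b) Under (A.5-6), for all $\theta$ near $\theta_T$,*

$$h(\theta,\theta)=0,\qquad \partial_\alpha h(\theta,\theta)=c\,\dot\ell_\theta=-\partial_\theta h(\theta,\theta).\tag{2.3}$$

*Further, $h$ is regular at $(\theta_T,\theta_T)$ with matrix $\operatorname{diag}(cI,-cI)$, and $\ell$ is regular at $\theta_T$ with matrix $-I$.*

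## 3. Parametric estimation and tests through the likelihood equation

### 3.1. Existence, consistency and limit laws of the MD$\phi$DE's

Let $B_n$ be the closed ball with center $\theta_T$ and radius $n^{-1/3}$. The first-order equations of the min-max problem are

$$\partial_\theta H_n(\theta,\alpha)=0,\qquad\partial_\alpha H_n(\theta,\alpha)=0.\tag{3.1}$$

For the global estimates we use the following assumption.

- **(A.4)** $\widehat\theta_\phi$ and $\widehat\alpha_\phi(\widehat\theta_\phi)$ are defined w.p.a.1 and tend to $\theta_T$ in probability.

**Theorem 3.1.** *Under (A.5-6) there is a fixed closed ball $B$ with center $\theta_T$ for which the following statements hold.*

*(a) Eventually the likelihood has a unique maximizer $\bar\theta_n$ on $B$, the pair $(\bar\theta_n,\bar\theta_n)$ is the only solution of (3.1) in $B\times B$, and*

$$H_n(\bar\theta_n,\alpha)<0=H_n(\bar\theta_n,\bar\theta_n)<H_n(\theta,\bar\theta_n)\qquad\text{for all }\theta,\alpha\in B\setminus\{\bar\theta_n\}.\tag{3.2}$$

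*(b) Eventually the problem $\min_{\theta\in B_n}\max_{\alpha\in B_n}H_n(\theta,\alpha)$ has a unique solution $(\widetilde\theta_\phi,\widetilde\alpha_\phi(\widetilde\theta_\phi))$. This solution is interior to $B_n\times B_n$, satisfies (3.1), and equals $(\bar\theta_n,\bar\theta_n)$. In distribution,*

$$\sqrt n\,(\widetilde\theta_\phi-\theta_T)\to\mathcal N(0,I^{-1}),\qquad \sqrt n\,(\widetilde\alpha_\phi(\widetilde\theta_\phi)-\theta_T)\to\mathcal N(0,I^{-1}).$$

*(c) Assume also (A.4), and that one of the following holds w.p.a.1:*

- *(i) $(\widehat\theta_\phi,\widehat\alpha_\phi(\widehat\theta_\phi))$ satisfies (3.1);*
- *(ii) $\widehat D_\phi(\bar\theta_n,\theta_T)=0$.*

*Then $\widehat\theta_\phi=\widehat\alpha_\phi(\widehat\theta_\phi)=\bar\theta_n$ w.p.a.1, and both estimates have the limit law in (b).*

**Remark 3.1.** Part (b) contains the theorem of [BK, section 3.3.1] under the same assumptions. It adds uniqueness and the identity with the MLE.

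Part (c) is the theorem of [BK, section 3.3] with one condition made explicit. The statement there lists only (A.4-5-6), but the proof is a Taylor expansion of (3.1), so it assumes (i). Without such a condition the statement is false; see Proposition 4.1.

**Remark 3.2.** Condition (ii), and hence (i), is automatic under the hypotheses which [BK] use to obtain consistency. Their conditions (c.5) and (c.5.a) give $\sup_{\theta,\alpha}|P_nh-Ph|=o_p(1)$. They also give an $\eta>0$ such that $Ph(\theta,\alpha)\le Ph(\theta,\theta_T)-\eta$ for all $\theta$ and all $\alpha\notin B$. By (3.2),

$$\sup_{\alpha\notin B}H_n(\bar\theta_n,\alpha)\le H_n(\bar\theta_n,\theta_T)-\eta+o_p(1)\le-\eta+o_p(1),$$

while the supremum over $B$ is $0$.

### 3.2. The D$\phi$DE's and simple tests for a given $\theta$

This is an ordinary M-estimation problem, and the argument is the classical one. Lemma 2.1 gives the theorems of [BK, sections 3.1.2 and 3.1.3] together. Consider two further assumptions.

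- **(A.0)** $\widehat\alpha_\phi(\theta)$ is defined w.p.a.1 and tends to $\theta_T$ in probability.
- **(A.3)** $Ph(\theta,\theta_T)^2<\infty$.

**Theorem 3.2.** *Assume (A.1-2). Eventually $H_n(\theta,\cdot)$ attains its maximum $\widetilde D_\phi$ over $B_n$ at an interior stationary point $\widetilde\alpha_\phi(\theta)$. The following limits hold in distribution.*

*(a) $\sqrt n(\widetilde\alpha_\phi(\theta)-\theta_T)\to\mathcal N(0,S^{-1}MS^{-1})$, where $M:=P[\partial_\alpha h\,\partial_\alpha h^T]$ at $(\theta,\theta_T)$.*

*(b) If $\theta=\theta_T$, then $S^{-1}MS^{-1}=I^{-1}$ and $(2n/c)\widetilde D_\phi\to\chi^2_d$.*

*(c) If $\theta\ne\theta_T$ and (A.3) holds, then $\sqrt n(\widetilde D_\phi-D_\phi(\theta,\theta_T))\to\mathcal N(0,\operatorname{Var}_Ph(\theta,\theta_T))$.*

*If (A.0) also holds, the same limits hold for $\widehat\alpha_\phi(\theta)$ and $\widehat D_\phi(\theta,\theta_T)$.*

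### 3.3. Composite tests

Let $\Theta_0=s(B_0)\subset\Theta$, where $B_0\subset\mathbb R^{d-l}$ is open and $s$ is $C^1$ with Jacobian $\dot s$ of rank $d-l$. Let $(\widehat\beta,\widehat\alpha)$ be a min-max pair for

$$\widehat D_\phi(\Theta_0,\theta_T):=\inf_{\beta\in B_0}\sup_{\alpha\in\Theta}H_n(s(\beta),\alpha).$$

Put $m(\beta,\alpha):=h(s(\beta),\alpha)$. Suppose that $\beta^*\in B_0$ minimizes $D_\phi(s(\cdot),\theta_T)$, and put $t^*:=(\beta^*,\theta_T)$. The proofs for [BK, section 3.4] start from the following property, which we state as an assumption.

- **(C)** $(\widehat\beta,\widehat\alpha)$ tends to $t^*$ in probability and is a stationary point of $P_nm$ w.p.a.1.

**Theorem 3.3.** *Assume (C). The following limits hold in distribution.*

*(a) If $\theta_T\in\Theta_0$ and (A.5-6) hold, then $(2n/c)\widehat D_\phi(\Theta_0,\theta_T)\to\chi^2_l$.*

*(b) Let $\theta_T\notin\Theta_0$. Suppose that the envelopes of (A.5) exist for the derivatives in $(\beta,\alpha)$ near $t^*$, that $m(t^*)$ and $\dot m(t^*)$ are in $L^2(P)$, and that $A:=P\ddot m(t^*)$ exists and is invertible. With $F:=P\,\dot m(t^*)\dot m(t^*)^T$,*

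$$\sqrt n\big((\widehat\beta,\widehat\alpha)-t^*\big)\to\mathcal N(0,A^{-1}FA^{-1}),$$

$$\sqrt n\big(\widehat D_\phi(\Theta_0,\theta_T)-D_\phi(s(\beta^*),\theta_T)\big)\to\mathcal N(0,\operatorname{Var}_Pm(t^*)).$$

## 4. A non regular case. Consistency without the first-order equations

A minimizer of a supremum may lie at a corner, where (3.1) fails. The following model has such a corner, produced by remote values of $\alpha$.

Take $\phi(x)=\frac12(x-1)^2$, let $\lambda$ be the uniform probability on $[-1,1]$, and set

$$\Theta:=\left]-\tfrac12,\tfrac12\right[\ \cup\ \bigcup_{k\ge k_0}\left]k,k+\tfrac1k\right[,\qquad\theta_T:=0 .$$

For $|\theta|<\frac12$, let $p_\theta$ equal $1+\theta$ on $[0,1]$ and $1-\theta$ on $[-1,0[$. For $\alpha=k+t$ with $0<t<1/k$, put $\varepsilon:=2^{-k}$, $J_k:=[-2\varepsilon,0[$ and $b:=\frac5{18}+t$, and define

$$p_\alpha:=\tfrac12\ \text{ on }[0,1],\qquad p_\alpha:=\frac{\varepsilon}{b}\ \text{ on }J_k,\qquad p_\alpha:=w:=\frac{3/4-\varepsilon^2/b}{1/2-\varepsilon}\ \text{ elsewhere}.$$

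For large $k_0$ this model is identifiable and smooth in the parameter, and each density is bounded above and away from zero. Near $\theta_T$ it is a Bernoulli model, so (A.5-6) hold.

**Proposition 4.1.** *For $k_0$ large enough, $\widehat\theta_\phi$ and $\widehat\alpha_\phi(\widehat\theta_\phi)$ exist and are unique w.p.a.1, and (A.4) holds. Nevertheless $\sqrt n\,\widehat\theta_\phi\to+\infty$ and $n\widehat D_\phi(\theta_T,\theta_T)\to+\infty$ in probability.*

Thus (A.4-5-6) alone give neither the normal limit nor, for $\Theta_0=\{\theta_T\}$, the $\chi^2$ limit.

## 5. Concluding remarks and possible developments

Under the model, the local MD$\phi$DE is efficient because it is eventually the local MLE. The choice of $\phi$ still affects the D$\phi$DE's for a given $\theta$ and the test statistics under fixed alternatives.

Identity (2.3) does not involve the law of the data. Wherever it holds, a root of the likelihood equation gives a solution of (3.1) even under misspecification. The model is used to obtain the convexity that makes this solution a saddle point. It would be useful to know how much contamination that convexity can withstand.

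## 6. Appendix

### Proof of Lemma 2.1

(a) Apply the strong law of large numbers to the right-hand side of

$$\|P_n\ddot m(t)-A\|\le\|P_n\ddot m(t_0)-A\|+\|t-t_0\|\,P_nL .$$

(b) By (a), there is $\kappa>0$ such that eventually $P_n\ddot m\le-2\kappa\,\mathrm{Id}$ on the ball. The maximizer $t_n$ is then unique, and

$$0\le P_nm(t_n)-P_nm(t_0)\le\|U_n\|\,\|t_n-t_0\|-\kappa\|t_n-t_0\|^2 .$$

Hence $\|t_n-t_0\|\le\|U_n\|/\kappa$, which is $o(n^{-1/3})$ a.s. by the law of the iterated logarithm. So $t_n$ is eventually interior, and therefore stationary.

(c) By (a), $P_n\ddot m=A+o_p(1)$ uniformly on the segment $[t_0,t_n]$. Thus $0=U_n+(A+o_p(1))(t_n-t_0)$ w.p.a.1. Since $U_n=O_p(n^{-1/2})$, the first expansion follows. Inserting it in the second-order Taylor formula for $P_nm$ gives the second. ∎

### Proof of Lemma 2.2

(a) From $\partial_\alpha r=-r\dot\ell_\alpha$ we get

$$\partial_\alpha g=-\psi,\qquad\partial_\alpha(fp_\theta)=-\psi\,p_\alpha .\tag{6.1}$$

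By (A.1) we may differentiate $P_\theta f$ twice under the integral sign. This gives

$$\partial_\alpha h=\psi-P_\alpha\psi,\qquad\partial_\alpha^2h=\partial_\alpha\psi-P_\alpha\big(\partial_\alpha\psi+\psi\dot\ell_\alpha^{\,T}\big).$$

At $\alpha=\theta_T$ the function $\partial_\alpha\psi$ is $P$-integrable, since it differs from $\partial^2_\alpha h$ by a constant. Taking the $P$-mean gives (2.2).

(b) On the diagonal $r=1$, so $f=g=h=0$ and $\psi=c\dot\ell_\theta$. By (6.1) and (A.5), $c\dot p_\theta$ has a $\lambda$-integrable envelope near $\theta_T$. Differentiating $\int p_\theta\,d\lambda=1$ then gives $P_\theta\dot\ell_\theta=0$, whence $\partial_\alpha h(\theta,\theta)=c\dot\ell_\theta$. Differentiating $h(\theta,\theta)=0$ completes (2.3).

One more differentiation along the diagonal yields

$$\partial_\alpha^2h+\partial_\theta\partial_\alpha h=c\,\ddot\ell_\theta=-\partial_\theta^2h-\partial_\alpha\partial_\theta h\qquad\text{at }(\theta,\theta).\tag{6.2}$$

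Take $P$-means at $\theta=\theta_T$. The mixed derivative $\partial_\theta\partial_\alpha h=\partial_\theta\psi-P_\alpha\partial_\theta\psi$ has mean zero, and $P\partial^2_\alpha h=-cI$ by (2.2). Hence $P\ddot\ell_{\theta_T}=-I$ and $P\partial_\theta^2h=cI$.

The moment and Lipschitz bounds hold for $h$ by (A.5-6), and pass to $\ell$ through (2.3) and (6.2). Both gradients have mean zero because $P\dot\ell_{\theta_T}=0$. ∎

### Proof of Theorem 3.1

By Lemma 2.2(b), Lemma 2.1 applies to both $\ell$ and $h$. Choose $B$ small. Parts (b) and (c) of that lemma for $\ell$, with the central limit theorem (CLT), give a unique maximizer $\bar\theta_n$ such that

$$P_n\dot\ell_{\bar\theta_n}=0\ \text{ eventually},\qquad\bar\theta_n-\theta_T=o(n^{-1/3})\ \text{ a.s.},\qquad\sqrt n(\bar\theta_n-\theta_T)\to\mathcal N(0,I^{-1}).\tag{6.3}$$

Part (a) for $h$ shows that, eventually, $H_n$ is strictly convex in $\theta$ and strictly concave in $\alpha$ on $B\times B$.

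(a) By (2.3) and (6.3), $H_n$ and both its gradients vanish at $(\bar\theta_n,\bar\theta_n)$. Strict convexity and concavity give (3.2). If $(\theta,\alpha)\in B\times B$ solves (3.1), then $\alpha$ maximizes $H_n(\theta,\cdot)$ and $\theta$ minimizes $H_n(\cdot,\alpha)$ on $B$. Therefore

$$H_n(\theta,\bar\theta_n)\le H_n(\theta,\alpha)\le H_n(\bar\theta_n,\alpha),$$

and (3.2) forces $\theta=\alpha=\bar\theta_n$.

(b) Eventually $B_n\subset B$ and $\bar\theta_n$ is interior to $B_n$. By (3.2), $\max_{\alpha\in B_n}H_n(\theta,\alpha)$ is positive for $\theta\in B_n\setminus\{\bar\theta_n\}$. For $\theta=\bar\theta_n$ it equals $0$ and is attained only at $\alpha=\bar\theta_n$. The limit law is that of (6.3).

(c) By (A.4), both estimates lie in $B$ w.p.a.1. Under (i), apply the uniqueness in (a). Under (ii),

$$H_n(\widehat\theta_\phi,\bar\theta_n)\le\widehat D_\phi(\widehat\theta_\phi,\theta_T)\le\widehat D_\phi(\bar\theta_n,\theta_T)=0.$$

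So (3.2) gives first $\widehat\theta_\phi=\bar\theta_n$ and then $\widehat\alpha_\phi(\widehat\theta_\phi)=\bar\theta_n$. ∎

### Proof of Theorem 3.2

By (2.2) and (A.1-2), $h(\theta,\cdot)$ is regular at $\theta_T$ with matrix $-S$. The matrix $S$ is positive semidefinite and invertible, hence positive definite. Lemma 2.1(b) gives $\widetilde\alpha_\phi(\theta)$. Lemma 2.1(c) applies to it, and under (A.0) also to $\widehat\alpha_\phi(\theta)$, which is an interior maximizer w.p.a.1.

The first expansion and the CLT give (a). The second expansion reads

$$\widetilde D_\phi=P_nh(\theta,\theta_T)+\tfrac12U_n^TS^{-1}U_n+o_p(n^{-1}),\tag{6.4}$$

and likewise for $\widehat D_\phi$. With (2.1) and the CLT, this gives (c).

For (b), let $\theta=\theta_T$. Then $S=cI$, so $c>0$ and $I$ is invertible. Since (A.5) is not assumed here, we must check that $P\dot\ell_{\theta_T}=0$.

As $\phi'$ is increasing, $\phi'(1)=0$ and $c>0$, there is a constant $C$ with $1-1/r\le C|\phi'(r)|$. Since $f=0$ at $\alpha=\theta_T$, assumption (A.1) gives a $\lambda$-integrable $G$ such that, for $\alpha$ near $\theta_T$,

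$$p_{\theta_T}-p_\alpha\le C|f|\,p_{\theta_T}\le G\,\|\alpha-\theta_T\|.$$

Fatou's lemma therefore applies to $(p_{\theta_T+\tau e}-p_{\theta_T})/\tau$ as $\tau\downarrow0$. It gives $e^TP\dot\ell_{\theta_T}\le0$ for every $e\in\mathbb R^d$, so $P\dot\ell_{\theta_T}=0$.

Consequently $U_n=cP_n\dot\ell_{\theta_T}$ and $M=c^2I$. Since $h(\theta_T,\theta_T)=0$, formula (6.4) becomes

$$(2n/c)\widetilde D_\phi=n\,(P_n\dot\ell_{\theta_T})^TI^{-1}(P_n\dot\ell_{\theta_T})+o_p(1),$$

which tends to $\chi^2_d$. ∎

### Proof of Theorem 3.3

(a) We use the projection argument familiar from Wilks' theorem (van der Vaart, 1998, chapter 16), centered at the saddle point. Here $s(\beta^*)=\theta_T$. Put

$$u:=s(\widehat\beta)-\bar\theta_n,\qquad v:=\widehat\alpha-\bar\theta_n,\qquad z:=\bar\theta_n-\theta_T,\qquad\rho:=\|u\|+\|v\|+\|z\|.$$

Let $\Pi$ be the projection onto the range of $\dot s(\beta^*)$ that is orthogonal for the norm $\|y\|_I^2:=y^TIy$, and let $\Pi^\perp:=\mathrm{Id}-\Pi$.

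The function $H_n$ and its gradient vanish at $(\bar\theta_n,\bar\theta_n)$. By Lemma 2.1(a), its Hessian is $\operatorname{diag}(cI,-cI)+o_p(1)$ uniformly on the segment from this point to $(s(\widehat\beta),\widehat\alpha)$. Stationarity and the continuity of $\dot s$ thus give $v=o_p(\rho)$ and $\Pi u=o_p(\rho)$.

Since $u+z=s(\widehat\beta)-s(\beta^*)$ and $\dot s(\beta^*)$ is injective, we also have $\Pi^\perp(u+z)=o_p(\rho)$. Hence $u=-\Pi^\perp z+o_p(\rho)$, and $\rho=O_p(n^{-1/2})$ by (6.3). Taylor's formula now gives

$$(2n/c)\widehat D_\phi(\Theta_0,\theta_T)=n\|u\|_I^2-n\|v\|_I^2+o_p(1)=\|\Pi^\perp\sqrt n\,z\|_I^2+o_p(1).$$

By (6.3), $\sqrt n\,z$ is asymptotically standard normal for $\|\cdot\|_I$. As $\Pi^\perp$ has rank $l$, the limit is $\chi_l^2$.

(b) To see that $m$ is regular at $t^*$, only $P\dot m(t^*)=0$ needs checking. The $\alpha$-component vanishes by (2.2). By (2.1), the function $Pm(\beta,\theta_T)=D_\phi(s(\beta),\theta_T)$ is minimal at $\beta^*$. It may be differentiated under $P$, because Taylor's formula gives $\dot m$ an integrable envelope near $t^*$. So the $\beta$-component vanishes too.

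Lemma 2.1(c) and the CLT give the first limit. The lemma also gives $\widehat D_\phi(\Theta_0,\theta_T)=P_nm(t^*)+O_p(n^{-1})$, and the CLT gives the second limit. ∎

### Proof of Proposition 4.1

For the $\chi^2$-divergence,

$$H_n(\theta,\alpha)=\int \frac{p_\theta^2}{p_\alpha}\,d\lambda-\frac12P_n\Big(\frac{p_\theta}{p_\alpha}\Big)^2-\frac12 .$$

Put $\mu:=2P_n([0,1])-1=O_p(n^{-1/2})$. Let $K$ be the least $k\ge k_0$ with $P_n(J_k)=0$. The intervals $J_k$ are nested and $\Pr(K\le k)=(1-2^{-k})^n$, so $K/\log_2n\to1$ in probability. The assertions below hold w.p.a.1 for a large fixed $k_0$, and the constants in $O(\cdot)$ are absolute.

*The case $|\theta|<\frac12$, $|\alpha|<\frac12$.* With $r_\pm:=(1\pm\theta)/(1\pm\alpha)$,

$$H_n(\theta,\alpha)=\sum_\pm\Big[\tfrac12(1\pm\theta)r_\pm-\tfrac14(1\pm\mu)r_\pm^2\Big]-\tfrac12 .$$

Each bracket is maximal exactly at $\alpha=\mu$. The maximum of $H_n(\theta,\cdot)$ on this range is

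$$Q_n(\theta):=\frac{(\theta-\mu)^2}{2(1-\mu^2)}.$$

*The case $|\theta|<\frac12$, $\alpha=k+t$.* Here $H_n(\theta,\alpha)=(1-\theta)^2V_n(\alpha)-\mu(1+\theta)^2-\frac12$, where

$$V_n(\alpha):=b+\frac{1/2-\varepsilon}{w}-\frac{(1-\mu)/2-P_n(J_k)}{2w^2}-\frac{b^2}{2}\,4^kP_n(J_k).$$

Note that $w=\frac32+O(\varepsilon)$ and $\partial_tw=O(\varepsilon^2)$.

By Chebyshev's inequality, outside an event of probability at most $8n^{-1/3}$, we have $P_n(J_k)\ge2^{-k-1}$ for all $k\ge k_0$ with $2^k\le n^{2/3}$. For the remaining $k<K$, we have $4^kP_n(J_k)\ge4^k/n\ge n^{1/3}$. So for all $k<K$,

$$4^kP_n(J_k)\ge\min(2^{k_0-1},n^{1/3}),$$

which makes $V_n(\alpha)\le0$.

For $k\ge K$ we have $P_n(J_k)=0$, and therefore

$$V_n(k+t)=\tfrac12+t+\tfrac\mu9+O(2^{-k}),\qquad\partial_tV_n(k+t)=1+O(4^{-k})>0 .$$

Hence $\sup V_n=\frac12+\delta_n$, where $\delta_n\log_2n\to1$ in probability. This supremum is not attained, since $t$ ranges over open intervals.

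*Minimization over $|\theta|<\frac12$.* The two cases give $\widehat D_\phi(\theta,\theta_T)=\max\{Q_n(\theta),E_n(\theta)\}$, where

$$E_n(\theta):=(1-\theta)^2\big(\tfrac12+\delta_n\big)-\mu(1+\theta)^2-\tfrac12 .$$

The function $E_n$ is strictly decreasing, $Q_n$ is strictly increasing for $\theta\ge\mu$, and

$$E_n(\theta)-Q_n(\theta)=\delta_n-\theta+O(\theta^2+\delta_n|\theta|+|\mu|).$$

Since $\mu=o_p(\delta_n)$, the two graphs cross at a point $\theta_n^\circ\in\,]\delta_n/2,2\delta_n[$, with $\theta_n^\circ>\mu$. This point is the unique minimizer on $]-\frac12,\frac12[$, and the minimum tends to $0$. The only maximizer of $H_n(\theta_n^\circ,\cdot)$ on $\Theta$ is $\mu$.

*The remaining values $\theta=k+t$.* For these, $\int p_\theta^2\,d\lambda=\frac54+O(2^{-k_0})$ and $P_np_\theta^2\le\frac54+O(2^{-k_0}+|\mu|)$. Thus

$$\widehat D_\phi(\theta,\theta_T)\ge H_n(\theta,0)\ge\tfrac18-O(2^{-k_0}+|\mu|)>\tfrac1{10}.$$

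It follows that $\widehat\theta_\phi=\theta_n^\circ$ and $\widehat\alpha_\phi(\widehat\theta_\phi)=\mu$. Both are unique and consistent. Finally, $\sqrt n\,\widehat\theta_\phi\ge\sqrt n\,\delta_n/2\to\infty$ and $n\widehat D_\phi(\theta_T,\theta_T)\ge nE_n(0)=n(\delta_n-\mu)\to\infty$ in probability. ∎

## References

Al Mohamad, D. (2015). Towards a better understanding of the dual representation of phi divergences. arXiv:1506.02166.

Baraud, Y. and Birgé, L. (2018). Rho-estimators revisited: general theory and applications. *Ann. Statist.* 46. arXiv:1605.05051.

Baraud, Y., Birgé, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. *Invent. Math.* 207. arXiv:1403.6057.

Broniatowski, M. (2014). Minimum divergence estimators, maximum likelihood and exponential families. *Statist. Probab. Lett.* 93. arXiv:1108.0772.

Broniatowski, M. and Keziou, A. (2009). Parametric estimation and tests through divergences and the duality technique. *J. Multivariate Anal.* 100, 16–36. arXiv:0811.3705.

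Cramér, H. (1946). *Mathematical Methods of Statistics.* Princeton University Press.

Csiszár, I. (1963). Eine informationstheoretische Ungleichung und ihre Anwendung auf den Beweis der Ergodizität von Markoffschen Ketten. *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 8, 85–108.

Liese, F. and Vajda, I. (2006). On divergences and informations in statistics and information theory. *IEEE Trans. Inform. Theory* 52, 4394–4412.

Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. *Ann. Statist.* 22, 300–325.

Shen, X., Chen, K. and Zhang, T. (2022). Asymptotic statistical analysis of $f$-divergence GAN. arXiv:2209.06853.

Toma, A. and Broniatowski, M. (2011). Dual divergence estimators and tests: robustness results. *J. Multivariate Anal.* 102. arXiv:0912.2710.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.
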